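\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\E}[1]{\mathrm{E}\left[ #1 \right]}
\newcommand{\p}{\mathrm{P}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{An elementary proof of the large scale limit\\ of the optimal local storage policy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Carrasco, Ferragut and Paganini: as the catalog grows, with a fixed fraction of it held in memory, the optimal causal storage policy converges almost surely to a deterministic threshold on the stochastic intensities. The proof follows a single count, the number of items whose intensity is below a fixed level, and uses only bounded convergence and a fourth moment. Integrating the same count over the level gives the asymptotic miss rate. This recovers the performance formula of the same authors without their coupling argument, and without their hypotheses of uniform integrability, quantile continuity and absence of ties.
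\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{local memory}, or cache, holds $C$ items out of a catalog of $N$. A request for any other item is a \emph{miss}. When requests are modeled by point processes, what the past says about an imminent request is summarized by the \emph{stochastic intensity}. The best causal policy keeps the $C$ items whose intensities are currently largest.

This rule ties all items together through a random \emph{threshold}, the largest intensity left out of memory. The main result of \citet[Theorem 2]{cfp24} is that the threshold becomes deterministic in a large system: almost surely, the empirical distribution of the intensities converges, and the threshold tends to a quantile of the limit. Their Theorem 3 then computes the limiting miss rate. Our purpose is to prove both statements by elementary means.

\subsection{Related work}

Replacing a random cutoff by a deterministic one in a large cache goes back to \citet{fagin77} for the Least-Recently-Used policy; \citet{jnt17} treat stationary request streams. Hazard rates govern the optimal timers in \citet{frp18}, and the optimality of ranking by intensity is due to \citet{pnnt22}. In a shot noise model, \citet{leconte16} rank items by their conditional request rates and also obtain a deterministic limit for the optimal threshold.

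The model and the limit theorem considered here are those of \citet{cfp24}.\footnote{Theorem numbers and comparisons of proofs refer to the arXiv version. The abstract of the journal version \citep{cfp26} speaks of general scale families of request processes, and we work in that generality. We have not seen the proofs of the journal version.} Their proof rests on three imported results. The mean of the empirical distribution is handled by the continuous mapping theorem, applied to a jointly convergent pair of auxiliary variables. The fluctuations are handled by the Glivenko--Cantelli theorem of \citet{shorack79} for triangular arrays with non-identical laws. The threshold is handled by the quantile convergence lemma in \citet[Lemma 21.2]{vaart98}, which they extend to a moving level through the L\'evy distance. For the miss rate they work under the Palm probability of each item, with leave-one-out empirical distributions and a coupling of two arrays.

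The tools we use instead are classical. The fourth moment argument is that of \citet{cantelli17}. Bracketing a sample quantile between two fixed levels is the textbook proof of its consistency \citep[Section 2.3]{serfling80}. Writing a sum of order statistics as an integral of the empirical distribution is a standard device for $L$-statistics.

\subsection{Main contributions}

Our first contribution is a proof of the threshold theorem, in its full almost sure form, that needs none of the three results above. We keep the original split into mean and fluctuation, but work at one level $x$ at a time. For the mean, we sum over the items \emph{before} taking the expectation, so that the hypothesis on the popularities applies directly. The fluctuation is a sum of independent bounded variables. The threshold is located by comparing two convergent sequences of numbers.

The second contribution concerns the miss rate. Under the stationary probability it is the expected sum of the $N-C$ smallest intensities, and hence an integral of the count just studied. Its limit follows by dominated convergence. This replaces the entire appendix of \citet{cfp24} and requires fewer hypotheses.

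\subsection{Organization of the paper}

Sections \ref{sec:prelim} and \ref{sec:model} fix the notation and the model. The main theorem is stated and proved in Section \ref{sec:limit}, and the miss rate is obtained in Section \ref{sec:performance}. Section \ref{sec:examples} contains two examples, and Section \ref{sec:conclusions} concludes.

\section{Preliminaries and notation}\label{sec:prelim}

We use the same letter for a distribution function and its measure. Weak convergence $H_N\Rightarrow H$ means that $H_N(x)\to H(x)$ at every continuity point $x$ of $H$. The \emph{quantile function} of a distribution $H$ on $[0,\infty)$ is $Q(p)=\inf\{x\geq0:H(x)\geq p\}$, for $p\in[0,1]$.\footnote{The restriction $x\geq0$ matters only at $p=0$. Without it $Q(0)=-\infty$, so $0$ is never a continuity point of $Q$, and the threshold assertion of Theorem \ref{thm:main} is vacuous for $c=1$.} By right continuity of $H$,
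\begin{equation}\label{eq:inverse}
Q(p)\leq x\iff H(x)\geq p\qquad(x\geq0).
\end{equation}

\subsection{Stochastic intensity}

Let $\Phi$ be a simple stationary point process on $\mathbb{R}$ with finite positive rate, adapted to a filtration $\{\mathcal{F}_t\}$. A \emph{stochastic intensity} of $\Phi$ is a predictable process $X(t)\geq0$ such that
\begin{equation}\label{eq:intensity}
\E{\Phi((s,t])\mid\mathcal{F}_s}=\E{\int_s^tX(u)\,du\;\Big|\;\mathcal{F}_s}\qquad(s<t).
\end{equation}
All our processes have such an intensity for their natural history, jointly stationary with the process. We call $X:=X(0)$ the \emph{observed intensity} and denote its distribution by $G$.

To compute miss rates we need the \emph{smoothing formula} \citep[Section 5.1]{bremaud20}: for every predictable $Z(t)\geq0$,
\begin{equation}\label{eq:smoothing}
\E{\int Z(t)\,\Phi(dt)}=\E{\int Z(t)X(t)\,dt}.
\end{equation}
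If $\Phi$ has unit rate, then $\E{X}=1$, and the distribution of the intensity seen by an arrival (its Palm distribution) is
\begin{equation}\label{eq:G0}
G_0(x):=\E{\int_{(0,1]}\one{X(t)\leq x}\,\Phi(dt)}=\E{X\one{X\leq x}}.
\end{equation}

\subsection{Renewal processes and scale families}\label{ssec:scale}

Consider a stationary renewal process whose inter-arrival distribution $F_0$ has mean one and density $f_0$. Its intensity is the hazard rate $\eta=f_0/(1-F_0)$, evaluated at the time elapsed since the previous point \citep[Chapter 7]{dvj03}. Thus $X=\eta(T)$, where $T$ is the age at time $0$.

Changing the inter-arrival distribution to $F_0(\lambda t)$ turns the hazard rate into $\lambda\eta(\lambda t)$, and the age into a copy of $T/\lambda$. The observed intensity then has the law of $\lambda X$. The same holds without the renewal property, since running a process $\lambda$ times faster turns its intensity into $\lambda X(\lambda t)$.

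\section{Local memory systems and the optimal policy}\label{sec:model}

Requests for the $N$ items form independent processes $\Phi_1,\dots,\Phi_N$, with rates $\lambda_i$ and stochastic intensities $X_i(t)$. Write $X_i=X_i(0)$ and $\lambda^N=\sum_i\lambda_i$. By independence, adding the past of the other processes to the conditioning changes neither side of \eqref{eq:intensity}. Hence $X_i(t)$ is also an intensity of $\Phi_i$ for the joint history.

A \emph{causal policy} is a set $\mathcal{C}(t)$ of at most $C$ items, predictable for the joint history and jointly stationary with the requests. By \eqref{eq:smoothing}, its \emph{miss rate} is
\begin{equation}\label{eq:miss}
m_{\mathcal{C}}:=\E{\sum_{i=1}^N\int_{(0,1]}\one{i\notin\mathcal{C}(t)}\,\Phi_i(dt)}
=\mathrm{E}\Bigg[\sum_{i\notin\mathcal{C}(0)}X_i\Bigg].
\end{equation}
Its \emph{miss probability}, the Palm probability that a request is missed, is by definition $m_{\mathcal{C}}/\lambda^N$.

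The last sum in \eqref{eq:miss} is smallest when the $C$ largest intensities are stored, with ties broken, say, by index. This is the optimal policy $\mathcal{C}^*$ of \citet{pnnt22} and \citet{cfp24}.

\section{Large-scale limit of the optimal policy}\label{sec:limit}

We now consider one system for each $N$, with memory size $C_N\in\{0,\dots,N\}$, rates $\lambda_i^{(N)}>0$ and observed intensities $X_i^{(N)}$. All systems are defined on one probability space, with arbitrary dependence between different values of $N$. From here on $X$, $G$ and $G_0$ refer to a fixed base process of unit rate.

\begin{assumption}\label{ass:scale}
In each system the request processes are independent, and $X_i^{(N)}$ has the law of $\lambda_i^{(N)}X$.
\end{assumption}

\begin{assumption}\label{ass:weak}
The distributions $L_N(\lambda):=\frac1N\#\{i:\lambda_i^{(N)}\leq\lambda\}$ converge weakly to a probability distribution $L$ with $L(0)=0$.
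\end{assumption}

By Section \ref{ssec:scale}, Assumption \ref{ass:scale} holds for the renewal scale families of \citet[Assumption 1]{cfp24}. Assumption \ref{ass:weak} is the same as theirs.

\subsection{The random threshold}

Define
\[
\widehat{G}_N(x):=\frac1N\#\{i:X_i^{(N)}\leq x\},
\qquad
G_\infty(x):=\int_0^\infty G(x/\lambda)\,L(d\lambda),
\]
and let $\widehat{Q}_N$ and $Q_\infty$ be their quantile functions. With $p_N:=1-C_N/N$, the largest intensity that $\mathcal{C}^*$ leaves out of memory (zero if there is none) is
\[
\widehat{\theta}_N:=\widehat{Q}_N(p_N).
\]

\subsection{Convergence to a deterministic threshold}

\begin{theorem}[Carrasco, Ferragut and Paganini]\label{thm:main}
Under Assumptions \ref{ass:scale} and \ref{ass:weak}, $\widehat{G}_N\Rightarrow G_\infty$ almost surely. If in addition $C_N/N\to c\in(0,1]$ and $Q_\infty$ is continuous at $1-c$, then almost surely
\[
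\widehat{\theta}_N\longrightarrow\theta^*:=Q_\infty(1-c).
\]
\end{theorem}

\begin{proof}
Fix a continuity point $x>0$ of $G_\infty$. Integrating $\p(\lambda X\leq x)$ against $L_N$ and $L$, and exchanging the integral with the expectation, gives
\[
\E{\widehat{G}_N(x)}=\E{L_N(x/X)},\qquad G_\infty(x)=\E{L(x/X)},
\]
where $x/0=\infty$ and $L_N(\infty)=L(\infty)=1$. In the same way,
\begin{equation}\label{eq:jump}
G_\infty(\{y\})=\E{L(\{y/X\})}\qquad(y>0).
\end{equation}
This vanishes at $y=x$, so almost surely $x/X$ is not an atom of $L$, and $L_N(x/X)\to L(x/X)$. By bounded convergence, $\mathrm{E}[\widehat{G}_N(x)]\to G_\infty(x)$.

The difference $\widehat{G}_N(x)-\mathrm{E}[\widehat{G}_N(x)]$ is the average of $N$ independent centered variables $\xi_i$ with $|\xi_i|\leq1$. The mean of $\xi_i\xi_j\xi_k\xi_l$ is zero unless the indices are equal in pairs, which happens for at most $3N^2$ quadruples. Therefore
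\[
\E{\sum_{N\geq1}\left(\widehat{G}_N(x)-\mathrm{E}[\widehat{G}_N(x)]\right)^4}\leq\sum_{N\geq1}\frac{3}{N^2}<\infty.
\]
The series is almost surely finite, so its terms tend to zero:
\begin{equation}\label{eq:pointwise}
\widehat{G}_N(x)\longrightarrow G_\infty(x)\quad\text{a.s.}
\end{equation}
Discard one null set, so that \eqref{eq:pointwise} holds for all $x$ in a countable dense set $D\subset(0,\infty)$. The functions are monotone and vanish on $(-\infty,0)$, so convergence extends by squeezing to every continuity point of $G_\infty$. Thus $\widehat{G}_N\Rightarrow G_\infty$.

For the threshold, take $x\in D$ and use \eqref{eq:inverse}. If $x<\theta^*$, then $G_\infty(x)<1-c$. So for large $N$ we have $\widehat{G}_N(x)<p_N$, that is, $\widehat{\theta}_N>x$. If $x>\theta^*$, continuity gives $q>1-c$ with $Q_\infty(q)\leq x$, whence $G_\infty(x)\geq q>1-c$. So for large $N$ we have $\widehat{G}_N(x)\geq p_N$, that is, $\widehat{\theta}_N\leq x$. Since $D$ is dense and $\widehat{\theta}_N\geq0$, it follows that $\widehat{\theta}_N\to\theta^*$.
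\end{proof}

Nothing is lost by avoiding estimates uniform in $x$, because the convergence in the theorem need not be uniform. For Poisson requests with all rates equal to $1+1/N$, we have $\widehat{G}_N(1)=0$ for every $N$, while $G_\infty(1)=1$.

\section{Asymptotic performance}\label{sec:performance}

Let $m^{(N)}$ and $M^{(N)}=m^{(N)}/\lambda^N$ be the miss rate and miss probability of $\mathcal{C}^*$ in the $N$-th system. Write $D_L$ and $D_{G_0}$ for the sets of atoms of $L$ and $G_0$, and $D_L\cdot D_{G_0}$ for the set of their products.

\begin{theorem}[Asymptotic miss rate]\label{thm:miss}
Let Assumptions \ref{ass:scale} and \ref{ass:weak} hold, let $C_N/N\to c\in(0,1]$, and put $\theta^*=Q_\infty(1-c)$. Then
\begin{equation}\label{eq:limit}
\frac{m^{(N)}}{N}\longrightarrow m_\infty:=\int_0^\infty\bigl(1-c-G_\infty(x)\bigr)^+dx.
\end{equation}
The limit can also be written as
\begin{equation}\label{eq:formula}
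m_\infty=\int_0^\infty\lambda\,G_0(\theta^*/\lambda)\,L(d\lambda)-\theta^*\bigl(G_\infty(\theta^*)-(1-c)\bigr),
\end{equation}
and the last term is zero if $\theta^*\notin D_L\cdot D_{G_0}$.
\end{theorem}

\begin{proof}
The policy stores the $C_N$ largest intensities, so the number of unstored items with intensity above $x$ is
\begin{equation}\label{eq:count}
\bigl(\#\{i:X_i^{(N)}>x\}-C_N\bigr)^+=N\bigl(p_N-\widehat{G}_N(x)\bigr)^+.
\end{equation}
Its integral over $x\geq0$ is the sum of the unstored intensities. By \eqref{eq:miss},
\[
\frac{m^{(N)}}{N}=\int_0^\infty\E{\bigl(p_N-\widehat{G}_N(x)\bigr)^+}dx.
\]
By \eqref{eq:pointwise} and bounded convergence, the integrand tends to $(1-c-G_\infty(x))^+$ for all but countably many $x$.

To dominate it, pick a continuity point $A$ of $L$ with $L(A)>1-c$. For large $N$ we have $L_N(A)\geq p_N$, so at most $C_N$ items have rate above $A$. Then \eqref{eq:count} is at most $\#\{i:\lambda_i^{(N)}\leq A,\ X_i^{(N)}>x\}$. The integrand is therefore at most $\p(AX>x)$, whose integral is $A$. Dominated convergence gives \eqref{eq:limit}.

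It remains to rewrite the limit. By \eqref{eq:inverse}, the integrand in \eqref{eq:limit} is positive exactly for $x<\theta^*$. Integrating by parts,
\[
m_\infty=(1-c)\theta^*-\int_0^{\theta^*}G_\infty(x)\,dx
=\int_{[0,\theta^*]}x\,G_\infty(dx)-\theta^*\bigl(G_\infty(\theta^*)-(1-c)\bigr).
\]
The last integral equals $\int\E{\lambda X\one{\lambda X\leq\theta^*}}L(d\lambda)$, so \eqref{eq:G0} gives \eqref{eq:formula}.

Finally, suppose the last term of \eqref{eq:formula} is not zero. Then $\theta^*>0$ and $G_\infty(\theta^*-)\leq1-c<G_\infty(\theta^*)$, so $\theta^*$ is an atom of $G_\infty$. By \eqref{eq:jump}, $\p(X=\theta^*/\lambda)>0$ for some $\lambda$ in the countable set $D_L$. By \eqref{eq:G0}, $\theta^*/\lambda\in D_{G_0}$, and hence $\theta^*\in D_L\cdot D_{G_0}$.
\end{proof}

Theorem 3 of \citet{cfp24} is the case $\theta^*\notin D_L\cdot D_{G_0}$ under three further hypotheses: $\{L_N\}$ is uniformly integrable, $Q_\infty$ is continuous at $1-c$, and the intensities have no ties. Their limits for the optimal miss probability (Corollary 2 and Theorem 4 there) now follow together.

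\begin{corollary}[Asymptotic miss probability]\label{cor:prob}
In the setting of Theorem \ref{thm:miss},
\[
M^{(N)}=\frac{m_\infty+o(1)}{\int\lambda\,L_N(d\lambda)}.
\]
In particular, $M^{(N)}\to m_\infty/\int\lambda\,L(d\lambda)$ if $\{L_N\}$ is uniformly integrable, and $M^{(N)}\to0$ if $L$ has infinite mean.
\end{corollary}

\begin{proof}
Divide \eqref{eq:limit} by $\lambda^N/N=\int\lambda\,L_N(d\lambda)=\int_0^\infty(1-L_N(\lambda))\,d\lambda$. Under uniform integrability this quantity tends to the mean of $L$, which is positive because $L(0)=0$. If $L$ has infinite mean, it tends to infinity by Fatou's lemma.
\end{proof}

\section{Parametric examples}\label{sec:examples}

Both examples lie outside the hypotheses of the earlier miss rate formula.

\begin{example}[Poisson requests, equal popularities]
Let all rates equal one and let $0<c<1$. Then $X=1$, all intensities are tied, and $\theta^*=1$. The integral in \eqref{eq:formula} equals $1$ and the term subtracted from it equals $c$. This gives the evident value $m_\infty=1-c$, and shows that the second term cannot be omitted in general.
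\end{example}

\begin{example}[Pareto inter-arrival times, Zipf popularities]
Let $F_0(t)=1-(1+t)^{-2}$, so that $X$ is uniform on $[0,2]$. Let $\lambda_i^{(N)}=N/i$, so that $L(\lambda)=(1-1/\lambda)^+$, which has infinite mean. Then $G_\infty(x)=\E{(1-X/x)^+}$ equals $x/4$ for $0<x\leq2$ and $1-1/x$ for $x\geq2$. For $c\leq1/2$ we get $\theta^*=1/c$ and
\[
m_\infty=\int_0^2\Bigl(1-c-\frac x4\Bigr)dx+\int_2^{1/c}\Bigl(\frac1x-c\Bigr)dx=\frac12+\log\frac1{2c}.
\]
Since $\lambda^N/N\sim\log N$, Corollary \ref{cor:prob} gives $M^{(N)}\sim m_\infty/\log N$. This quantifies the slow convergence seen at Zipf exponent one in the simulations of \citet{cfp24}.
\end{example}

\section{Conclusions}\label{sec:conclusions}

The large scale behavior of the optimal policy follows from a law of large numbers for the fraction of items below a fixed intensity level. The threshold is the level at which this fraction reaches $1-C/N$, and the miss rate per item is the expected area between the two up to that level. Uniform integrability of the popularities is needed only to normalize the miss rate into a probability.

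\end{document}
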